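\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{A short proof of the Hele-Shaw limit for a Keller-Segel system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\div{\mathrm{div}\,}
\def\BV{\mathrm{BV}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathscr{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Mellet proved that the energy of the parabolic-elliptic Patlak-Keller-Segel model with nonlinear diffusion $\Gamma$-converges to a multiple of the perimeter. We give a short proof that does not use the Modica-Mortola theorem. The recovery sequence is given by one formula, valid for every set of finite perimeter, and its energy is estimated by averaging over a parameter. We also shorten the proof of the conditional convergence to the Hele-Shaw flow with surface tension, and we bound the mean value of the pressure.
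\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Patlak-Keller-Segel system
\begin{equation}\label{eq:KS}
\begin{cases}
\pa_t\rho+\div(\rho v)=0,\qquad v=\eps^{-1}\na[\beta\phi-f'(\rho)] & \mbox{in }\Omega\times(0,\infty),\\
\sigma\phi-\eps^2\Delta\phi=\rho & \mbox{in }\Omega\times(0,\infty),\\
\rho v\cdot n=0,\qquad \na\phi\cdot n=0 & \mbox{on }\pa\Omega\times(0,\infty),
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^d$, $d\geq2$, with constants $\sigma,\beta>0$. Cells of density $\rho$ are drawn toward a chemical of concentration $\phi$ and pushed apart by the pressure $f'(\rho)$. The model case is $f(\rho)=\rho^m/(m-1)$ with $m>2$.

Following work of Kim, Mellet and Wu \cite{KMW} on a model with a density constraint, Mellet \cite{M} showed that the energy of \eqref{eq:KS} $\Gamma$-converges as $\eps\to0$ to a multiple of the perimeter. He also showed that $\rho$ tends to $\rho_c\chi_{E(t)}$ for a constant $\rho_c>0$. If no energy is lost in the limit, then $E(t)$ solves, in a weak sense, the Hele-Shaw problem
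\begin{equation}\label{eq:HS}
\begin{cases}
\Delta p=0\ \mbox{ in }E(t),\qquad \na p\cdot n=0 &\mbox{on }\pa\Omega\cap\pa E(t),\\
p=\gamma\rho_c\kappa,\qquad \rho_cV=-\na p\cdot\nu &\mbox{on }\Omega\cap\pa E(t),
\end{cases}
\end{equation}
with an interface orthogonal to $\pa\Omega$. Here $\kappa$, $V$ and $\nu$ are the mean curvature, normal velocity and normal of the interface. The analysis has since been extended to elliptic-parabolic, fully parabolic and multi-species systems \cite{MR,R,JM}. Energies that couple two fields in the same way were studied earlier by Solci and Vitali \cite{SV}, and Kroemer and Laux \cite{KL} derived the Hele-Shaw flow from a degenerate Cahn-Hilliard equation. Our aim is a simpler proof of the two theorems of \cite{M}.

\medskip

The hard half of the $\Gamma$-convergence is the limsup inequality. In \cite{M} it is deduced from the corresponding result for the Modica-Mortola functional \cite{MM,Mo,S}, whose proof has to be reopened to meet the mass constraint. That proof approximates $E$ by smooth sets in good position with respect to $\pa\Omega$, studies the level sets of their distance functions, and ends with a diagonal argument.

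We need none of these steps. Let $u$ and $w$ be the convolutions of $\chi_E$ and of $|\na\chi_E|$ with an exponential kernel of width $h$, and let $q$ be a one-dimensional profile. We use the functions
\begin{equation}\label{eq:ansatz}
\psi_t=q\Big(\frac{u-t}{\eps w}\Big),\qquad 0<t<1 .
\end{equation}
Their energy, averaged over $t$, is computed by a linear change of variable, and no regularity of the level sets of $u$ is involved. If $\eps\ll h\ll\sqrt\eps$, the error in the mass is so small that we can remove it by multiplying the density by a constant.

We do not know of an earlier use of \eqref{eq:ansatz}, but its ingredients are familiar. The choice of a good level of a mollified indicator underlies the smooth approximation of sets of finite perimeter \cite[Theorem 3.42]{AFP}. Dividing a function by the size of its gradient is a common substitute for the distance to a level set, and rescaling is a common way to restore a mass constraint. The profile $q$ and the liminf argument are those of \cite{MM,Mo}. The reduction to a double-well potential for $\phi$ alone is taken from \cite{M}.

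\medskip

For the evolution problem, one pointwise inequality gives compactness and a second one gives the convergence of the first variations, a result of the type found by Luckhaus and Modica \cite{LM}. The second inequality freezes the normal by means of a smooth vector field, an idea that we borrow from \cite{LS,HL,LSU}. We apply it directly in space-time. We thus avoid the Lions-Aubin lemma, the equipartition of energy, Reshetnyak's theorem and the passage from fixed times to time integrals, all of which are used in \cite{M}. The few classical facts we rely on are stated in Appendix \ref{app}.

\section{Notations and main results}

\subsection{The pressure $f'(\rho)$ and the potential $W(\rho)$}
We work with the hypotheses of \cite{M}.
\begin{itemize}
\item[{\bf (H1)}] $f\in C^2([0,\infty))$, $f(0)=f'(0)=0$, $f''>0$ on $(0,\infty)$ and $\liminf_{r\to\infty}f''(r)>0$.
\item[{\bf (H2)}] The function $r\mapsto f(r)/r-\frac{\beta}{2\sigma}r$ attains its infimum over $(0,\infty)$, denoted by $-a$, at exactly one point $\rho_c$.
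\item[{\bf (H3)}] There is $c>0$ such that $f(r)\geq(\frac\beta{2\sigma}+c)r^2$ for large $r$.
\end{itemize}
Letting $r\to0$ in {\bf (H2)} shows that $a\geq0$. The power laws with $m>2$ satisfy all three hypotheses, with $a>0$. For $r\geq0$ and $s\in\R$ we set
$$
W(r)=f(r)+ar-\frac\beta{2\sigma}r^2,\qquad e(r,s)=W(r)+\frac\beta{2\sigma}(r-\sigma s)^2,\qquad g(s)=\min_{r\geq0}e(r,s).
$$
By {\bf (H2)}, $W$ is nonnegative and vanishes only at $0$ and $\rho_c$. In particular $W'(\rho_c)=0$.

\subsection{Gamma convergence of the energy functional}
For $\eta\in L^2(\Omega)$ with $\eta\geq0$ and for $\psi\in H^1(\Omega)$, let
$$
\G_\eps(\eta,\psi)=\int_\Omega\frac1\eps e(\eta,\psi)+\frac{\beta\eps}2|\na\psi|^2\,dx .
$$
If $\rho\in L^2(\Omega)$ is a probability density, its potential $\phi$ is the solution of the Neumann problem in \eqref{eq:KS}, and its energy is $\J_\eps(\rho)=\G_\eps(\rho,\phi)$. We put $\J_\eps=\infty$ on the rest of $L^1(\Omega)$. The limiting energy is
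$$
\J_0(\rho)=\gamma\int_\Omega|\na\rho|,\qquad \gamma=\frac1{\rho_c}\int_0^{\rho_c/\sigma}\sqrt{2\beta g(s)}\,ds,
$$
if $\rho\in\BV(\Omega;\{0,\rho_c\})$ and $\int_\Omega\rho=1$, and $\J_0(\rho)=\infty$ otherwise. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.1]{M}}]\label{thm:Gamma}
Let $\Omega$ be a bounded open set with Lipschitz boundary, and assume {\bf (H1)} and {\bf (H2)}. Then $\J_\eps$ $\Gamma$-converges to $\J_0$ in $L^1(\Omega)$:
\begin{itemize}
\item[(i)] If $\rho^\eps\to\rho$ in $L^1(\Omega)$, then $\liminf_{\eps\to0}\J_\eps(\rho^\eps)\geq\J_0(\rho)$.
\item[(ii)] Every $\rho\in L^1(\Omega)$ is the limit in $L^1(\Omega)$ of a family $\rho^\eps$ with $\limsup_{\eps\to0}\J_\eps(\rho^\eps)\leq\J_0(\rho)$.
\end{itemize}
\end{theorem}

\subsection{Weak solutions of \eqref{eq:KS}}
For the evolution problem $\pa\Omega$ is smooth. We call a vector field $\xi$ \emph{tangential} if $\xi\cdot n=0$ on $\pa\Omega$. A weak solution with initial datum $\rho_{in}$ consists of a bounded function $\rho\geq0$, weakly continuous in time, and a field $v\in L^2(\rho\,dx\,dt)$ such that
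\begin{gather}
\int_\Omega\rho_{in}\zeta(\cdot,0)\,dx+\int_0^\infty\!\!\int_\Omega\rho\,\pa_t\zeta+\rho v\cdot\na\zeta\,dx\,dt=0,\label{eq:cont}\\
\int_0^\infty\!\!\int_\Omega\rho v\cdot\xi\,dx\,dt=\frac1\eps\int_0^\infty\!\!\int_\Omega\beta\rho\na\phi\cdot\xi+[\rho f'(\rho)-f(\rho)]\div\xi\,dx\,dt,\label{eq:flux}\\
\J_\eps(\rho(t))+\int_0^t\!\!\int_\Omega\rho|v|^2\,dx\,d\tau\leq\J_\eps(\rho_{in})\qquad\mbox{for all }t\geq0.\label{eq:diss}
\end{gather}
Here $\phi(t)$ is the potential of $\rho(t)$, $\zeta\in C_c^\infty(\overline\Omega\times[0,\infty))$ is arbitrary, and $\xi\in C_c^\infty(\overline\Omega\times(0,\infty);\R^d)$ is any tangential field. This is the class of solutions used in \cite[Section 2.3]{M}, where their existence is discussed. The next theorem applies to any of them.

\subsection{Convergence results}

\begin{theorem}[{cf.\ \cite[Theorem 2.4]{M}}]\label{thm:conv}
Assume {\bf (H1)}--{\bf (H3)}. Let $\eps_n\to0$, and let $(\rho^n,v^n)$ be weak solutions with $\eps=\eps_n$ and potentials $\phi^n$. Suppose that $\J_{\eps_n}(\rho_{in}^n)\leq M$ and $\rho^n_{in}\to\rho_{in}=\rho_c\chi_{E_{in}}$ in $L^1(\Omega)$. Along a subsequence, the following hold for every $T>0$.
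\begin{itemize}
\item[(i)] $\rho^n$ converges in $L^\infty((0,T);L^1(\Omega))$ to $\rho=\rho_c\chi_{E(t)}\in L^\infty((0,\infty);\BV(\Omega))$.
\item[(ii)] There is a field $v\in L^2(\rho\,dx\,dt)$ such that $(\rho,v)$ satisfies \eqref{eq:cont} and, for all $t\geq 0$,
$$\J_0(\rho(t))+\int_0^t\!\!\int_\Omega\rho|v|^2\,dx\,d\tau\leq\liminf_{n\to\infty}\J_{\eps_n}(\rho_{in}^n).$$
\item[(iii)] Let
$$p^n=\frac{\rho^n}{\eps_n}\Big[f'(\rho^n)-f'(\rho_c)+\frac\beta\sigma(\rho_c-\sigma\phi^n)\Big],$$
and let $\bar p^n(t)$ be its mean value on each component of $\Omega$. Then $p^n-\bar p^n$ converges to some $p$ weakly-$*$ in $L^2((0,T);C^s(\overline\Omega)^*)$ for every $s>0$. If $a>0$ and $E_{in}$ fills no component of $\Omega$, then $p^n$ itself converges in this sense.
\item[(iv)] If moreover
\begin{equation}\label{eq:EA}
\lim_{n\to\infty}\int_0^T\J_{\eps_n}(\rho^n(t))\,dt=\int_0^T\J_0(\rho(t))\,dt,
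\end{equation}
then, with $\nu=\na\rho/|\na\rho|$, every tangential $\xi\in C_c^\infty(\overline\Omega\times(0,T);\R^d)$ satisfies
\begin{equation}\label{eq:weakHS}
\int_0^T\!\!\int_\Omega\rho v\cdot\xi-p\,\div\xi\,dx\,dt=-\gamma\int_0^T\!\!\int_\Omega[\div\xi-\nu\otimes\nu:D\xi]\,|\na\rho|\,dt .
\end{equation}
\end{itemize}
\end{theorem}

The space in (iii) is understood as the dual of $L^2((0,T);C^s(\overline\Omega))$, and the term containing $p$ in \eqref{eq:weakHS} is a duality pairing. Equations \eqref{eq:cont} and \eqref{eq:weakHS} are the weak form of \eqref{eq:HS} and of the contact angle condition.

\begin{remark}
In \cite{M}, item (iii) is stated without $\bar p^n$, but the proof subtracts it. The first assertion of (iii) is therefore what is proved there, and the second recovers the printed form. For connected $\Omega$ its hypotheses read $a>0$ and $\rho_c|\Omega|>1$, which covers the power laws whenever there is an interface.

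The printed form needs some restriction. Take $\sigma=\beta=1$ and $f(r)=r^3/2$, so that $W(r)=\frac r2(r-\frac12)^2$, and let $\Omega$ consist of two separated balls of unit volume. The density equal to $\frac12\pm\sqrt\eps$ on these balls is a stationary solution with energy $\frac12$, and its pressure behaves like $\pm\frac14\eps^{-1/2}$. We do not decide whether $\bar p^n$ can be omitted when $a=0$, or when $E_{in}=\Omega$ is connected. It has no effect on \eqref{eq:weakHS}.
\end{remark}

\subsection{Setting the constants to $1$}
Let $k=\beta\sigma^{-3/2}$ and replace $(\phi,\eps,f,t)$ by $(\sigma\phi,\eps/\sqrt\sigma,\sigma f/\beta,kt)$. This gives the same problem with $\sigma=\beta=1$. It leaves $\rho_c$ unchanged and divides each of $\J_\eps$, $\gamma$, $v$ and $p^n$ by $k$. From now on we assume $\sigma=\beta=1$.

\section{$\Gamma$-convergence: Proof of Theorem \ref{thm:Gamma}}

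\subsection{Preliminaries}
The Neumann problem for $\phi$ is the Euler-Lagrange equation of the convex functional $\G_\eps(\rho,\cdot)$. Every probability density $\rho\in L^2(\Omega)$ therefore satisfies
\begin{equation}\label{eq:dirichlet}
\J_\eps(\rho)\leq\G_\eps(\rho,\psi)\qquad\mbox{for all }\psi\in H^1(\Omega).
\end{equation}

The function $r\mapsto e(r,s)=f(r)+(a-s)r+\frac12s^2$ is strictly convex and coercive, so it has a unique minimizer $R(s)\geq0$. Comparison with $r=0$ gives $R(s)\leq2|s|$. This bound and uniqueness make $R$ continuous, and hence $g(s)=e(R(s),s)$ is continuous too. The only zeros of $e$ are $(0,0)$ and $(\rho_c,\rho_c)$. Thus $R(0)=0$, $R(\rho_c)=\rho_c$, and $g$ vanishes exactly at $0$ and $\rho_c$. In particular $\gamma>0$.

Let $F(s)=\int_0^s\sqrt{2g}\,\chi_{[0,\rho_c]}$. This function is bounded, Lipschitz and $C^1$, and $F(s)=\gamma s$ for $s\in\{0,\rho_c\}$. Since $F'(s)^2\leq2e(r,s)$ for all $r\geq0$, Young's inequality gives
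\begin{equation}\label{eq:BV}
\int_\Omega|\na F(\phi)|\,dx\leq\J_\eps(\rho)\qquad\mbox{when $\phi$ is the potential of $\rho$.}
\end{equation}

\subsection{The liminf property}
We may pass to a sequence along which $\J_\eps(\rho^\eps)$ tends to its lower limit, and assume that this limit is finite. Then $\int_\Omega\rho=1$, and the potentials $\phi^\eps$ satisfy $\int_\Omega e(\rho^\eps,\phi^\eps)\leq C\eps$. Along a subsequence, $\rho^\eps\to\rho$ and $e(\rho^\eps,\phi^\eps)\to0$ a.e. It follows that $\rho\in\{0,\rho_c\}$ and $\phi^\eps\to\rho$ a.e. By bounded convergence, $F(\phi^\eps)\to\gamma\rho$ in $L^1(\Omega)$. Now (i) follows from \eqref{eq:BV} and the lower semicontinuity of the total variation. \qed

\subsection{The limsup property}
If $\J_0(\rho)=\infty$, take $\rho^\eps=\rho$. Otherwise $\rho=\rho_c\chi_E$ has mass one and $\chi_E\in\BV(\Omega)$. We set
$$\delta=\eps^{1/8},\qquad h=\eps^{3/4},$$
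and write $C$ for constants independent of $\eps$.

\medskip
\noindent{\bf Step 1: The construction.}
Extend $\chi_E$ to $U\in\BV(\R^d)$ with $|\na U|(\pa\Omega)=0$ (Proposition \ref{prop:BV}). Let $K_h$ be the multiple of $\exp(-|x|/h)$ with integral one, and define the Lipschitz functions
$$u=K_h*U,\qquad w=K_h*|\na U| .$$
Since $U$ is not constant, $w>0$ everywhere. We have
\begin{equation}\label{eq:uw}
|\na u|\leq w,\qquad|\na w|\leq\frac wh,\qquad\int_\Omega|u-\chi_E|\,dx\leq Ch,\qquad\int_\Omega w\,dx\to\int_\Omega|\na\chi_E| .
\end{equation}
The first two bounds come from $\na u=K_h*\na U$ and $|\na K_h|=K_h/h$, and the third from $\|U(\cdot-y)-U\|_{L^1}\leq C|y|$. For the limit, write $\int_\Omega w=\int K_h*\chi_\Omega\,d|\na U|$ and note that $K_h*\chi_\Omega\to\chi_\Omega$ boundedly off $\pa\Omega$.

Let $q:[0,L]\to[0,\rho_c]$ be the inverse of $s\mapsto\int_0^s(2g+\delta^2)^{-1/2}$, extended by $0$ to the left and by $\rho_c$ to the right. Then $(q')^2=2g(q)+\delta^2$ on $(0,L)$, and
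\begin{equation}\label{eq:q}
L\leq\frac{\rho_c}\delta,\qquad\int_0^L(q')^2\,dz=\int_0^{\rho_c}\sqrt{2g+\delta^2}\,ds\leq(\gamma+\delta)\rho_c .
\end{equation}
In particular $\eps L/h\leq\rho_c\delta$. For $t\in(0,1)$ we define, on $\Omega$,
$$z_t=\frac{u-t}{\eps w},\qquad\psi_t=q(z_t),\qquad\eta_t=R(\psi_t),\qquad N_t=\{\psi_t\neq\rho\}.$$
The function $\psi_t$ is Lipschitz and $0\leq\eta_t\leq2\rho_c$. We have $e(\eta_t,\psi_t)=g(\psi_t)$ everywhere, and $\eta_t=\psi_t=\rho$ outside $N_t$.

\medskip
\noindent{\bf Step 2: Averaging over $t$.}
The integrand of $\G_\eps(\eta_t,\psi_t)$ vanishes a.e.\ outside the set $\{0<z_t<L\}$. On this set, \eqref{eq:uw} gives
$$|\eps\na z_t|=\Big|\frac{\na u}w-\eps z_t\frac{\na w}w\Big|\leq1+\frac{\eps L}h\leq 1+\rho_c\delta .$$
As $g(q)\leq\frac12(q')^2$, the integrand is at most $\eps^{-1}(1+\rho_c\delta)^2q'(z_t)^2$ there. For fixed $x$, the map $t\mapsto z_t(x)$ is affine with slope $-1/(\eps w(x))$. Integrating first in $t$, and using \eqref{eq:q} and \eqref{eq:uw}, we get
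\begin{equation}\label{eq:av1}
\int_0^1\G_\eps(\eta_t,\psi_t)\,dt\leq(1+\rho_c\delta)^2(\gamma+\delta)\rho_c\int_\Omega w\,dx=\J_0(\rho)+o(1).
\end{equation}
Next, a point $x\notin E$ lies in $N_t$ only if $t<u(x)$, and a point $x\in E$ lies in $N_t$ only if $t>u(x)-\eps Lw(x)$. Hence
\begin{equation}\label{eq:av2}
\int_0^1|N_t|\,dt\leq\int_\Omega|u-\chi_E|+\eps Lw\,dx\leq C\eps^{3/4}.
\end{equation}
By \eqref{eq:av1} and \eqref{eq:av2} there is $t=t(\eps)$ such that, dropping the index $t$,
\begin{equation}\label{eq:good}
\G_\eps(\eta,\psi)+\eps^{-5/8}|N|\leq\J_0(\rho)+o(1).
\end{equation}
In particular $|N|\leq C\eps^{5/8}$.

\medskip
\noindent{\bf Step 3: The mass constraint.}
Let $\rho^\eps=\lambda\eta$ with $\lambda=1/\int_\Omega\eta$. Since $\|\eta-\rho\|_{L^1}\leq2\rho_c|N|$, for small $\eps$ we have $|\lambda-1|\leq C|N|$, and $\rho^\eps\to\rho$ in $L^1(\Omega)$. The difference $e(\lambda\eta,\psi)-e(\eta,\psi)$ is at most $C|\lambda-1|$ on $N$, because $e$ is locally Lipschitz. On $E\setminus N$ it equals $e(\lambda\rho_c,\rho_c)$, which is at most $C|\lambda-1|^2$ because $W(\rho_c)=W'(\rho_c)=0$. Elsewhere it is zero. Therefore \eqref{eq:dirichlet} and \eqref{eq:good} yield
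$$
\J_\eps(\rho^\eps)\leq\G_\eps(\lambda\eta,\psi)\leq\G_\eps(\eta,\psi)+\frac{C|N|^2}\eps\leq\J_0(\rho)+o(1)+C\eps^{1/4}.
$$
This proves (ii), and with it Theorem \ref{thm:Gamma}. \qed

\section{Proof of Theorem \ref{thm:conv} - Part 1}

Here we prove (i) and (ii). Compactness in space comes from the following lemma.

\begin{lemma}\label{lem:compact}
Assume {\bf (H1)}--{\bf (H3)}. If $\eps_n\to0$ and $\J_{\eps_n}(\eta^n)\leq M$, then $(\eta^n)$ is precompact in $L^1(\Omega)$. Moreover the potentials $\psi^n$ of $\eta^n$ satisfy $\|F(\psi^n)-\gamma\eta^n\|_{L^1}\to0$.
\end{lemma}

\begin{proof}
For each $\delta>0$ there is $C_\delta$ such that
$$|F(s)-\gamma r|\leq\delta+C_\delta\,e(r,s)\qquad\mbox{for all }r\geq0,\ s\in\R .$$
Indeed, the left side is continuous and vanishes at the two zeros of $e$. It is also at most $C(1+r)$, while {\bf (H3)} gives $e\geq c(1+r)$ outside a compact set. Integrating, we find $\|F(\psi^n)-\gamma\eta^n\|_{L^1}\leq\delta|\Omega|+C_\delta M\eps_n$, which proves the second claim. The first follows because $F(\psi^n)$ is bounded in $\BV(\Omega)$ by \eqref{eq:BV}.
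\end{proof}

We first pass to a subsequence along which the initial energies tend to their lower limit. Put $b^n=\sqrt{\rho^n}\,v^n$ and $j^n=\rho^nv^n$. By \eqref{eq:diss} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:apriori}
\J_{\eps_n}(\rho^n(t))\leq M,\qquad\int_0^\infty\|j^n\|_{L^1(\Omega)}^2\,dt\leq\int_0^\infty\|b^n\|_{L^2(\Omega)}^2\,dt\leq M .
\end{equation}
The continuity equation then gives, for $\zeta\in C^\infty(\overline\Omega)$,
$$\Big|\int_\Omega(\rho^n(t)-\rho^n(t'))\,\zeta\,dx\Big|\leq\|\na\zeta\|_\infty\sqrt{M|t-t'|}.$$
Apply the Arzel\`a-Ascoli theorem for a countable dense set of $\zeta$. We obtain a subsequence and a weakly continuous curve of probability measures $\rho(t)$ such that $\rho^n(t_n)\rightharpoonup\rho(t)$ whenever $t_n\to t$.

By Lemma \ref{lem:compact} this convergence holds in $L^1(\Omega)$, and Theorem \ref{thm:Gamma}(i) gives $\J_0(\rho(t))\leq M$. The curve $\rho$ thus stays in a compact subset of $L^1(\Omega)$, so it is strongly continuous. Hence $\|\rho^n(t_n)-\rho(t_n)\|_{L^1}\to0$ whenever $t_n$ converges, and the same is true along any subsequence. This is uniform convergence on $[0,T]$, and (i) is proved.

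Along a further subsequence, $b^n\rightharpoonup b$ in $L^2(\Omega\times(0,\infty))$. Set $v=b/\sqrt{\rho_c}$, so that $\rho v=\sqrt\rho\,b$ and $\rho|v|^2\leq|b|^2$. By (i), $\sqrt{\rho^n}\to\sqrt\rho$ in $L^2(\Omega\times(0,T))$, and therefore
\begin{equation}\label{eq:j}
j^n=\sqrt{\rho^n}\,b^n\rightharpoonup\rho v\qquad\mbox{in }L^1(\Omega\times(0,T)).
\end{equation}
So \eqref{eq:cont} passes to the limit. The inequality in (ii) follows from \eqref{eq:diss}, Theorem \ref{thm:Gamma}(i) and the weak lower semicontinuity of the $L^2$ norm. \qed

\section{Proof of Theorem \ref{thm:conv} - Part 2}

\subsection{First variation of the energy}
The energy density and the stress tensor of $\rho^n$ are
$$
\mu_n=\frac1{\eps_n}e(\rho^n,\phi^n)+\frac{\eps_n}2|\na\phi^n|^2,\qquad S_n=\mu_nI-\eps_n\na\phi^n\otimes\na\phi^n .
$$
Note that $\int_\Omega|S_n|\,dx\leq CM$ at all times. As in \cite{M,KL}, we put the flux equation in divergence form.

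\begin{lemma}\label{lem:stress}
For a.e.\ $t$ and every tangential $\xi\in C^\infty(\overline\Omega;\R^d)$,
\begin{equation}\label{eq:stress}
\int_\Omega j^n\cdot\xi-p^n\div\xi\,dx=-\int_\Omega S_n:D\xi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. By separability, \eqref{eq:flux} holds without the time integral for a.e.\ $t$ and all such $\xi$. Since $W'(\rho_c)=0$, we have $\eps p=\rho(f'(\rho)+a-\phi)$. Hence $\rho f'(\rho)-f(\rho)=\eps p-e(\rho,\phi)+\frac12\phi^2$. After an integration by parts of the last term, the left side of \eqref{eq:stress} becomes
$$\frac1\eps\int_\Omega(\rho-\phi)\na\phi\cdot\xi-e(\rho,\phi)\,\div\xi\,dx .$$
As $\phi\in H^2(\Omega)$, we may test its equation with $\na\phi\cdot\xi$. This gives
$$\int_\Omega(\rho-\phi)\na\phi\cdot\xi\,dx=\eps^2\int_\Omega\na\phi\otimes\na\phi:D\xi-\tfrac12|\na\phi|^2\div\xi\,dx,$$
and \eqref{eq:stress} follows.
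\end{proof}

\begin{proposition}\label{prop:firstvar}
Let $Q=\Omega\times(0,T)$ and $\mu=\gamma|\na\rho|\,dt$. If \eqref{eq:EA} holds, then for every $\xi\in C^\infty(\overline Q;\R^d)$,
$$\int_QS_n:D\xi\,dx\,dt\to\int_Q(I-\nu\otimes\nu):D\xi\,d\mu .$$
\end{proposition}

\begin{proof}
Fix $X\in C_c^\infty(Q;\R^d)$ with $|X|\leq1$. Put $A=F'(\phi^n)/\sqrt{\eps_n}$, $B=\sqrt{\eps_n}\,\na\phi^n$ and $Y_n=\na F(\phi^n)=AB$. Since $\mu_n\geq\frac12(A^2+|B|^2)$, the excess $\E_n=\mu_n-X\cdot Y_n$ satisfies
$$\tfrac12|B-AX|^2\leq\E_n\leq2\mu_n .$$
Consequently
\begin{equation}\label{eq:freeze}
\big|S_n-[(X\cdot Y_n)I-X\otimes Y_n]\big|=\big|\E_nI-(B-AX)\otimes B\big|\leq C\sqrt{\E_n\mu_n}.
\end{equation}
By (i) and Lemma \ref{lem:compact}, $F(\phi^n)\to\gamma\rho$ boundedly in $L^1(\Omega)$ at each time. So $Y_n\to\nu\mu$ as distributions in $Q$, and the bracket in \eqref{eq:freeze}, which is linear in $Y_n$, passes to the limit. Assumption \eqref{eq:EA} says that $\int_Q\mu_n\to\mu(Q)$, whence $\int_Q\E_n\to\int_Q(1-X\cdot\nu)\,d\mu$. From \eqref{eq:freeze} and the Cauchy-Schwarz inequality,
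$$
\limsup_{n\to\infty}\Big|\int_QS_n:D\xi-\int_Q[(X\cdot\nu)I-X\otimes\nu]:D\xi\,d\mu\Big|\leq C\Big(\int_Q(1-X\cdot\nu)\,d\mu\Big)^{1/2},
$$
with $C$ independent of $X$. Since $\mu$ is a finite Radon measure on $Q$, we can let $X\to\nu$ in $L^1(\mu)$, which concludes the proof.
\end{proof}

\subsection{The pressure equation}
The estimates below concern one component of $\Omega$ at a time, and the mass in each component is conserved. We may thus take $\Omega$ connected. Let $m_n(t)=M+\|j^n(t)\|_{L^1}$, which is bounded in $L^2(0,T)$ by \eqref{eq:apriori}.

Given $\zeta\in C^\infty(\overline\Omega)$ with mean $\bar\zeta$, solve $\Delta\theta=\zeta-\bar\zeta$ with $\na\theta\cdot n=0$, and take $\xi=\na\theta$ in \eqref{eq:stress}. For $0<s<1$, Proposition \ref{prop:ell}(b) gives
\begin{equation}\label{eq:pbound}
\Big|\int_\Omega(p^n-\bar p^n)\zeta\,dx\Big|=\Big|\int_\Omega p^n\div\xi\,dx\Big|\leq C_s\,m_n(t)\|\zeta\|_{C^s}.
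\end{equation}
By approximation the bound extends to all $\zeta\in C^s(\overline\Omega)$. A diagonal argument now gives a subsequence along which $p^n-\bar p^n$ converges against all smooth test functions, for every $T$. Each element of $L^2((0,T);C^s)$ is a limit of smooth functions in $L^2((0,T);C^{s/2})$. So \eqref{eq:pbound}, with exponent $s/2$, yields the first assertion of (iii). The case $s\geq1$ follows by inclusion.

To prove (iv), replace $p^n$ by $p^n-\bar p^n$ in \eqref{eq:stress}, which is allowed since $\int_\Omega\div\xi=0$. Integrate in time and pass to the limit by \eqref{eq:j}, (iii) and Proposition \ref{prop:firstvar}. The result is \eqref{eq:weakHS}.

\medskip

The second assertion of (iii) follows from the next lemma, which bounds $\bar p^n$ in $L^2(0,T)$. It is not needed for anything else.

\begin{lemma}
If $a>0$ and $|\Omega\setminus E_{in}|>0$, then $|\bar p^n(t)|\leq Cm_n(t)$ for all large $n$ and a.e.\ $t\in(0,T)$.
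\end{lemma}

\begin{proof}
Let $\Omega_\alpha=\{x\in\Omega:\mathrm{dist}(x,\pa\Omega)>\alpha\}$. We have $|\Omega\setminus E(t)|=|\Omega\setminus E_{in}|$. By (i), there are thus $\alpha,c>0$ such that $Z=\Omega_\alpha\cap\{\rho^n(t)\leq\rho_c/2\}$ has measure at least $c$ for all large $n$ and all $t\leq T$. We fix $n$ and $t$ and omit them from the notation.

Since $a>0$, the ratio $W(r)/r$ has a positive lower bound on $(0,\rho_c/2]$. On $Z$ we deduce that
$$\eps|p|=|\rho W'(\rho)+\rho(\rho-\phi)|\leq C\rho+\tfrac12(\rho-\phi)^2\leq Ce(\rho,\phi),$$
and so $\int_Z|p|\leq Cm$.

Extend $S$ and $j$ by zero. They lie in $L^2(\R^d)$ by Proposition \ref{prop:ell}(a) and \eqref{eq:apriori}. With $\Phi$ the fundamental solution of $\Delta$, put
$$\pi=\sum_{i,k}\pa_{ik}(\Phi*S_{ik})-\div(\Phi*j).$$
Proposition \ref{prop:ell}(c) and the local integrability of $\na\Phi$ give $|\Omega\cap\{|\pi|>\ell\}|\leq Cm/\ell$ for all $\ell>0$.

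Taking $\xi=\na\zeta$ with $\zeta\in C_c^\infty(\Omega)$ in \eqref{eq:stress} shows that $H=p-\bar p-\pi$ is harmonic in $\Omega$. So $H=\omega*H$ on $\Omega_\alpha$, where $\omega\in C_c^\infty(B_\alpha)$ is a fixed radial function with integral one. On $\Omega_\alpha$ we have $|\omega*(p-\bar p)|\leq Cm$ by \eqref{eq:pbound}, and $|\omega*\pi|\leq Cm$ by moving the derivatives onto $\omega$. Hence $|\bar p|\leq|p|+|\pi|+Cm$ a.e.\ in $Z$.

Finally, the part of $Z$ where $|p|+|\pi|>\ell$ has measure at most $Cm/\ell$. This is less than $|Z|$ for $\ell=2Cm/c$, and the lemma follows.
\end{proof}

\appendix
\section{Classical facts used in the proofs}\label{app}

For the first proposition, see \cite[Sections 3.1--3.2]{AFP}. The extension property is Proposition 3.21 there, read with Definition 3.20.

\begin{proposition}\label{prop:BV}
Let $\Omega$ be bounded with Lipschitz boundary. The total variation is lower semicontinuous in $L^1(\Omega)$, and bounded subsets of $\BV(\Omega)$ are precompact in $L^1(\Omega)$. Each function in $\BV(\Omega)$ has an extension $U\in\BV(\R^d)$ with $|\na U|(\pa\Omega)=0$. Each $U\in\BV(\R^d)$ satisfies $\|U(\cdot-y)-U\|_{L^1}\leq|y|\,|\na U|(\R^d)$.
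\end{proposition}

The second proposition is used only for Theorem \ref{thm:conv}. Its three parts can be found in \cite[Chapter 2]{G}, \cite{N} and \cite[Chapters II--III]{St} respectively.

\begin{proposition}\label{prop:ell}
Let $\Omega$ be bounded, connected and smooth.
\begin{itemize}
\item[(a)] If $\rho\in L^\infty(\Omega)$, the solution of $\phi-\eps^2\Delta\phi=\rho$, $\na\phi\cdot n=0$ lies in $W^{2,r}(\Omega)$ for all $r<\infty$.
\item[(b)] If $0<s<1$ and $\zeta\in C^s(\overline\Omega)$ has mean zero, then $\Delta\theta=\zeta$, $\na\theta\cdot n=0$ has a solution with $\|\theta\|_{C^{2,s}}\leq C_s\|\zeta\|_{C^s}$. It is smooth up to the boundary if $\zeta$ is.
\item[(c)] If $G\in L^2(\R^d)$ has compact support, then $\Phi*G\in H^2_{loc}(\R^d)$, and for all $\ell>0$,
$$|\{|D^2(\Phi*G)|>\ell\}|\leq C_d\|G\|_{L^1}/\ell .$$
\end{itemize}
\end{proposition}

\begin{thebibliography}{99}

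\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{G} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{HL} S. Hensel and T. Laux, \emph{BV solutions for mean curvature flow with constant contact angle: Allen-Cahn approximation and weak-strong uniqueness}, arXiv:2112.11150.

\bibitem{JM} J. Jang and A. Mellet, \emph{Cell-cell adhesion and multiphase Hele-Shaw problem as the singular limit of a Keller-Segel system}, arXiv:2606.10205.

\bibitem{KMW} I. Kim, A. Mellet and Y. Wu, \emph{Density-constrained chemotaxis and Hele-Shaw flow}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{KL} M. Kroemer and T. Laux, \emph{The Hele-Shaw flow as the sharp interface limit of the Cahn-Hilliard equation with disparate mobilities}, arXiv:2111.14505.

\bibitem{LS} T. Laux and T. Simon, \emph{Convergence of the Allen-Cahn equation to multi-phase mean-curvature flow}, arXiv:1606.07318.

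\bibitem{LSU} T. Laux, K. Stinson and C. Ullrich, \emph{Diffuse-interface approximation and weak-strong uniqueness of anisotropic mean curvature flow}, arXiv:2212.11939.

\bibitem{LM} S. Luckhaus and L. Modica, \emph{The Gibbs-Thompson relation within the gradient theory of phase transitions}, Arch. Rational Mech. Anal. 107 (1989), 71--83.

\bibitem{M} A. Mellet, \emph{Hele-Shaw flow as a singular limit of a Keller-Segel system with nonlinear diffusion}, arXiv:2305.04742.

\bibitem{MR} A. Mellet and M. Rozowski, \emph{Volume-preserving mean-curvature flow as a singular limit of a diffusion-aggregation equation}, arXiv:2408.14309.

\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

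\bibitem{N} G. Nardi, \emph{Schauder estimate for solutions of Poisson's equation with Neumann boundary condition}, Enseign. Math. 60 (2014), 421--435.

\bibitem{R} M. Rozowski, \emph{Hele-Shaw flow with surface tension and kinetic undercooling as a sharp interface limit of a fully parabolic Patlak-Keller-Segel system with nonlinear diffusion}, arXiv:2510.16339.

\bibitem{SV} M. Solci and E. Vitali, \emph{Variational models for phase separation}, Interfaces Free Bound. 5 (2003), 27--46.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{S} P. Sternberg, \emph{The effect of a singular perturbation on nonconvex variational problems}, Arch. Rational Mech. Anal. 101 (1988), 209--260.

\end{thebibliography}

\end{document}
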